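\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\H{\mathbf{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The type problem in discrete conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-compact simply connected polyhedral surface is discrete conformal to the complex plane if and only if its discrete conformal class contains a complete metric of finite area. The classical area growth test for parabolicity is shown to hold for the discrete type. For complete surfaces, the discrete and classical types agree under a local bound on negative curvature, but in general neither determines the other. The main tool is an area estimate obtained from a shortest distance projection.
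\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}

A \emph{polyhedral surface} $M$ is a connected oriented surface obtained by a locally finite gluing of Euclidean triangles, such that the two angles opposite each edge add up to at most $\pi$ (the Delaunay condition). Let $V$ be its set of vertices. Replace each triangle by the ideal triangle in the upper half-space $\H^3$ with the same vertices. This turns $M-V$ into a hyperbolic surface $S$ with a cusp at each vertex. Two polyhedral surfaces are \emph{discrete conformal} if some homeomorphism between them matches the vertex sets and is an isometry of the associated hyperbolic surfaces \cite{bps,glsw}.

We call $M$ a \emph{polyhedral plane} if it is non-compact and simply connected. Write $C(Y)$ for the hyperbolic convex hull of a closed set $Y\subset\hat\C$. A polyhedral plane is \emph{discretely parabolic} if $S$ is isometric to $\partial C(W\cup\{\infty\})$ for a closed discrete subset $W$ of $\C$. It is \emph{discretely hyperbolic} if $S$ is isometric to $\partial C(W\cup(\hat\C-\D))$ for a closed discrete subset $W$ of the unit disk $\D$. By the discrete uniformization theorem \cite{lw,llrz}, exactly one of these cases occurs when $S$ is complete, and $S$ is complete whenever $M$ is. The \emph{type problem} is to decide which case occurs.

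Let $\hat S$ be the Riemann surface obtained from $S$ by filling in the cusps. Our main result solves the type problem.

\begin{theorem}\label{main}
For a polyhedral plane $M$, the following are equivalent.

(a) $M$ is discretely parabolic.

(b) $S$ is complete and $\hat S$ is conformal to $\C$.

(c) $M$ is discrete conformal to a complete polyhedral surface of finite area.
\end{theorem}

No assumption is made on vertex degrees, on the shapes of triangles, or on circumradii. The implication from (c) to (a) is a special case of the next theorem, whose hypothesis involves only the given metric.

\begin{theorem}\label{growth}
Let $M$ be a complete polyhedral plane and let $A(s)$ be the area of the ball of radius $s$ about a fixed point. If $\int_1^\infty s\,ds/A(s)=\infty$, then $M$ is discretely parabolic.
\end{theorem}

Let $\Theta_v$ be the cone angle at a vertex $v$. We call $(\Theta_v-2\pi)_+$ the \emph{negative curvature} at $v$.

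\begin{corollary}\label{huber}
A complete polyhedral plane of finite total negative curvature is discretely parabolic.
\end{corollary}

The flat metric makes $M$ itself a Riemann surface, conformal to $\C$ or to $\D$. We call this the \emph{classical type} of $M$. It is natural to expect the two types to coincide. They do if negative curvature does not concentrate at the scale of the mesh. Let $R_T$ be the circumradius of a triangle $T$.

\begin{theorem}\label{agree}
Let $M$ be a complete polyhedral plane. Suppose there is a constant $K$ such that, for every triangle $T$, the total negative curvature within distance $5R_T$ of $T$ is at most $K$. Then the discrete and classical types of $M$ agree.
\end{theorem}

Without this hypothesis, both implications fail.

\begin{theorem}\label{examples}
There are complete polyhedral planes $M_1$ and $M_2$, with vertex degrees at most $10$, cone angles less than $4\pi$ and circumradii less than $1$, such that

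(a) $M_1$ is conformal to $\D$ and is discretely parabolic;

(b) $M_2$ is conformal to $\C$ and is discretely hyperbolic.
\end{theorem}

\subsection{History and related work}

In the smooth setting, the finite area criterion is a standard form of the extremal length test for parabolicity. Growth tests go back to Ahlfors \cite{ah}; see \cite{gr} for the integral condition in Theorem \ref{growth}. The smooth form of Corollary \ref{huber} is due to Blanc and Fiala and to Huber \cite{hu}. For circle packings, the type problem was solved by He and Schramm \cite{hs}. They proved that a triangulation is parabolic exactly when it carries square summable vertex weights which give every infinite simple path infinite length. Theorem \ref{main}(c) is the counterpart of their criterion. Type theorems are also known for circle patterns with prescribed intersection angles; see \cite{dly} and its references. There the angles are fixed and the hyperbolic metric varies, so the problem is a different one.

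The discrete conformality considered here grew out of vertex scaling \cite{luo}. Closed surfaces were treated by Gu, Luo, Sun and Wu \cite{glsw}. For non-compact simply connected surfaces, Luo and Wu \cite{lw} proved the existence of the two models above. Luo, Luo, Rao and Zhao \cite{llrz} established the full uniformization theorem, including uniqueness. These theorems do not say which model a given surface has, and we know of no earlier general criterion. We treat only the Euclidean background metric. The definition in \cite{llrz} also requires circumdisks to be compact and immersed in $M$. For complete surfaces this is automatic (Lemma \ref{complete}), so Theorem \ref{main} holds with either definition.

We use several known ideas. Luo and Wu bound the Euclidean area of a convex surface in the ball model of $\H^3$ by showing that the shortest distance projection is $2$-Lipschitz \cite[Theorems 4.1 and 4.5]{lw}, and they use this bound to estimate extremal lengths. Section 3 extends their argument to cone surfaces, and the equivalence of (a) and (b) is close to their estimates. The decomposition into triangles and lunes in \S3 is Thurston's grafting; see \cite{kp}. Section 5 is a version for infinitely many cusps of the construction of Epstein and Penner \cite{ep}.

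\subsection{Organization of the paper}

Section 2 contains preliminaries and an outline of the proofs. The projection and the area estimate are in \S3. In \S4 we prove Theorems \ref{growth} and \ref{agree}, Corollary \ref{huber}, and all of Theorem \ref{main} except that (a) implies (c). This implication is proved in \S6, using a construction given in \S5. The examples are in \S7, and an application to equilateral surfaces is in \S8.

\section{Notations, preliminaries, and outline of the proofs}

We regard $M$ and $\hat S$ as one topological surface with two conformal structures. The flat distance on $M$ is $d$. The hyperbolic length element of $S$ is $ds_S$, and $B_S(x,1)$ is a unit ball in $S$. The letter $C$ without an argument denotes a positive constant which may change from line to line.

\subsection{The height function and the roof metric}

Let $T$ be a triangle with vertices $z_1,z_2,z_3$ and open circumdisk $D_T$ centered at $c$. Define $h(z)=\sqrt{R_T^2-|z-c|^2}$ on $T$. In barycentric coordinates $z=\sum\lambda_iz_i$,
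\begin{equation}\label{bary}
h(z)^2=\sum\lambda_i|z-z_i|^2 .
\end{equation}
Hence $h$ is a continuous function on $M$ which vanishes exactly on $V$. The graph of $h$ over $T$ is the ideal triangle associated with $T$, so
$$ds_S^2=\frac{|dz|^2+dh^2}{h^2}.$$
Near a vertex $v$, the level curves of $(|z-v|^2+h^2)/h$ are closed horocycles, so $v$ is a cusp. We call
$$ds_R=h\,ds_S=\sqrt{|dz|^2+dh^2}$$
the \emph{roof metric}. It is a conformal metric on $\hat S$, and
\begin{equation}\label{roof}
|dz|\le ds_R,\qquad |dh|\le ds_R .
\end{equation}

\begin{lemma}\label{convex}
Along a straight segment in $M-V$ with arc length parameter $s$, the function $h^2+s^2$ is convex and piecewise affine.
\end{lemma}

\begin{proof}
On a triangle laid out in the plane, $h^2+|z|^2$ is affine with gradient $2c$. Suppose the segment crosses an edge of length $\ell$ with opposite angles $\alpha,\alpha'$. Then the circumcenter jumps by $\frac{\ell}{2}(\cot\alpha+\cot\alpha')\mathbf n$, where $\mathbf n$ is the unit normal pointing into the new triangle. The coefficient is non-negative because $\alpha+\alpha'\le\pi$.
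\end{proof}

\begin{lemma}\label{complete}
(a) If $M$ is complete, then $S$ is complete. Moreover, the inclusion of each open triangle $T$ extends to an isometric immersion $D_T\to M-V$, continuous up to the boundary as a map to $M$.

(b) If $h$ is bounded and every divergent path in $M$ has infinite roof length, then $M$ is complete.
\end{lemma}

\begin{proof}
(a) By (\ref{roof}), $\log h$ is bounded along a path of finite hyperbolic length. Such a path therefore has finite flat length and converges to a point where $h>0$. So $S$ is complete.

Now follow the straight rays in $M$ from an interior point of $T$. By Lemma \ref{convex}, $h^2\ge R_T^2-|z-c|^2>0$ along a ray as long as its development $z$ stays in $D_T$. Thus it meets no vertex, and by completeness it continues up to $\partial D_T$. The resulting exponential map is the required immersion.

(b) Over a straight segment, the graph of $h$ consists of arcs $s=s_0+R\sin\varphi$, $h=R\cos\varphi$. On such an arc,
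$$ds_R=R\,d\varphi=2\cos\varphi\,ds-d(h\sin\varphi).$$
Where two arcs meet, $h'=-\tan\varphi$ jumps up by Lemma \ref{convex}, so $h\sin\varphi$ jumps down. At a vertex, $h\sin\varphi=0$. A shortest path in $M$ is straight between vertices. Summing over the arcs, we see that a shortest path of length $a$ has roof length at most $2a+2\sup h$. (Compare the length bound for hyperbolically convex curves in \cite{bf}.)

If $M$ were incomplete, it would contain a divergent half-open shortest path of finite length, by the Hopf--Rinow theorem for length spaces \cite[Theorem 2.5.28]{bbi}. This path would have finite roof length, a contradiction.
\end{proof}

\subsection{Basic facts about domes}

For $x$ in the closed upper half-space, let $t(x)$ be its height and $|x|$ its Euclidean norm. Let $Y\subset\hat\C$ be closed, with at least three points and with non-empty connected complement $\Omega$. The \emph{dome} $\Sigma=\partial C(Y)$ is a complete hyperbolic surface in its path metric, by a theorem of Thurston \cite{em}. If $C(Y)$ is two-dimensional, $\Sigma$ means its double. The space $\Sigma\cup Y$ is a topological sphere, and the ends of $\Sigma$ correspond to the components of $Y$.

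\begin{theorem}[Luo--Wu {\cite[Corollary 1.2]{lw}}]\label{LW}
A complete hyperbolic surface of genus zero with countably many ends is isometric to $\partial C(Y)$, where each component of the closed set $Y$ is a point or a round disk.
\end{theorem}

Apply this to the surface $S$ of a polyhedral plane, assuming $S$ is complete. Its ends are the cusps and one non-isolated end. A cusp cannot correspond to a disk. Indeed, in the ball model the loops in $\Sigma$ around an isolated disk have Euclidean diameter bounded below, and hence hyperbolic length bounded below. So after a M\"obius transformation, $Y=W\cup\{\infty\}$ or $Y=W\cup(\hat\C-\D)$ as in \S1.1. In either case we identify $S$ with $\Sigma$ and $\hat S$ with $\Sigma\cup W$.

Assume $\infty\in Y$. For $y\in\Omega$, let $\delta(y)$ be the Euclidean distance from $y$ to $Y$. Consider the largest horoball at $y$ whose interior misses $C(Y)$. Let $\rho(y)$ be its Euclidean radius and $\Pi(y)$ the point where it touches $C(Y)$. The \emph{shortest distance projection} $\Pi:\Omega\to\Sigma$ is continuous and onto. The metric $|dy|/\rho(y)$ is the Thurston metric of $\Omega$, that is, the infimum of the Poincar\'e metrics of the round disks in $\Omega$. We use the following known fact; see \cite{kp} and \cite[Theorem 1.1]{bc}:
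\begin{equation}\label{thurston}
\Pi:(\Omega,|dy|/\rho)\to\Sigma\quad\text{is $1$-Lipschitz.}
\end{equation}
We also have
\begin{equation}\label{compare}
\delta/2\le\rho\le\delta,\qquad \rho(y)\le t(\Pi(y))\le2\rho(y),\qquad |\Pi(y)-y|\le2\rho(y).
\end{equation}
The first inequality follows by comparison with the disk of radius $\delta(y)$ about $y$. The next two hold because the vertical ray above any point of $Y\cup C(Y)$ lies in $C(Y)$, and so misses the open horoball. The last two hold because $\Pi(y)$ lies on the horosphere.

\subsection{Two tests for the conformal type}

Let $X$ be a non-compact simply connected Riemann surface with a closed discrete subset $V$. Functions on $X$ are assumed to be continuous, and locally Lipschitz off $V$. Let $E(f)=\int|df|^2$ be the Dirichlet energy.

\begin{lemma}\label{tests}
(a) Suppose there are compactly supported functions $f_n$, equal to $1$ on a fixed disk, with $E(f_n)\to0$. Then $X$ is conformal to $\C$.

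(b) Suppose $\Delta\subset X$ is a closed Jordan domain, and $\theta:X-\operatorname{int}\Delta\to\R/\mathbb Z$ has finite energy and non-zero degree on $\partial\Delta$. Then $X$ is conformal to $\D$.
\end{lemma}

\begin{proof}
(a) If $X=\D$, we may assume $f_n=1$ on $\{|z|\le a\}$. The Cauchy--Schwarz inequality on the radii which avoid $V$ gives $E(f_n)\ge2\pi/\log(1/a)$.

(b) If $X=\C$, then $\int_{|z|=u}|d\theta|\ge1$ for almost every large $u$. Hence $E(\theta)\ge\int^\infty du/(2\pi u)=\infty$.
\end{proof}

We will apply (a) in the following form. Suppose compactly supported functions $f_k$ equal $1$ on a fixed disk, and their differentials are carried by disjoint sets. The convex combination of $f_1,\dots,f_n$ with weights proportional to $1/E(f_k)$ has energy $(\sum_{k\le n}1/E(f_k))^{-1}$. Therefore
\begin{equation}\label{series}
\sum_k 1/E(f_k)=\infty\quad\Longrightarrow\quad X\text{ is conformal to }\C .
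\end{equation}

\subsection{Outline of the proofs}

There are three steps.

(1) For a complete polyhedral surface we construct a $2$-Lipschitz map $\kappa$ from the flat metric onto the roof metric. It shows that the area growth of $\hat S$ is controlled by that of $M$.

(2) Using $\Pi$, we bound the number of unit balls of a dome at each height. This determines the conformal type of $\hat S$. It also determines that of $M$, provided $\kappa$ does not collapse too much area.

(3) For a discretely parabolic surface we choose a horocycle at each cusp, with sizes given by a sawtooth function. The associated polyhedral metric is complete and has finite area.

\section{A shortest distance projection and an area estimate}

\begin{proposition}\label{kappa}
Let $M$ be a complete polyhedral surface. There are a proper continuous surjection $\kappa:M\to\hat S$ and a continuous function $r:M-V\to(0,\infty)$ with the following properties.

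(a) $\kappa$ fixes each vertex and maps $M-V$ to $S$. It is a homeomorphism over the interior of each ideal triangle.

(b) $\kappa:(M-V,|dy|/r)\to S$ is $1$-Lipschitz.

(c) $r(y)\le h(\kappa(y))\le2r(y)$ and $d(y,\kappa(y))\le r(y)$ for all $y\in M-V$.
\end{proposition}

\begin{proof}
Let $D$ be a disk with center $c$ and radius $R$. For $y\in D$ put
$$r_D(y)=\frac{R^2-|y-c|^2}{2R}.$$
The horoball at $y$ of Euclidean radius $r_D(y)$ touches the hemisphere over $D$ at one point $\kappa_D(y)$. The map $\kappa_D$ is the standard isometry from the Poincar\'e metric $|dy|/r_D$ of $D$ onto the hemisphere. Since $r_D\le R/2$, the height $r_DR/(R-r_D)$ of $\kappa_D(y)$ lies in $[r_D,2r_D]$. The vertical projection of $\kappa_D(y)$ is within distance $r_D(y)$ of $y$. Also $r_D(y)\le R-|y-c|$.

For a triangle $T$, let $T^\sharp$ be the preimage under $\kappa_{D_T}$ of the ideal triangle over $T$. It is bounded by three circular arcs orthogonal to $\partial D_T$. On $T^\sharp$ put $\kappa=\kappa_{D_T}$ and $r=r_{D_T}$.

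Let $e$ be an edge between triangles $T,T'$ with opposite angles $\alpha,\alpha'$, and lay out the two triangles side by side. Consider the disks $D_u$, $0\le u\le1$, whose boundaries pass through the endpoints of $e$ and whose centers move from the center of $D_T$ to that of $D_{T'}$. They lie in $D_T\cup D_{T'}$. Let $\gamma_u\subset D_u$ be the arc orthogonal to $\partial D_u$ joining the endpoints of $e$. The signed angle from $e$ to $\gamma_u$, measured toward $T$, decreases from $\pi/2-\alpha$ to $\alpha'-\pi/2$. So these arcs fill a lune $L_e$ of angle $\pi-\alpha-\alpha'$, with $T^\sharp$ on one side and $T'^\sharp$ on the other. The lune may be a single arc. On $\gamma_u$ put $\kappa=\kappa_{D_u}$ and $r=r_{D_u}$. Then $\kappa$ maps $L_e$ onto the geodesic over $e$. If a M\"obius transformation sends the endpoints of $e$ to $0$ and $\infty$, then $|dy|/r$ becomes $|dy|/|y|$ and $\kappa$ becomes $y\mapsto(0,|y|)$. Hence $\kappa$ is $1$-Lipschitz on $L_e$.

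Glue the pieces $T^\sharp$ and $L_e$, together with their vertices, along the common arcs. We get a flat surface $N$ with the same vertex set $V$, and a proper surjection $\kappa:N\to\hat S$ satisfying (a), (b) and the height estimate in (c). It remains to identify $N$ with $M$.

The immersions of $D_T$ and $D_{T'}$ from Lemma \ref{complete} agree near $e$, and hence on the convex set $D_T\cap D_{T'}$. So they define a continuous map $\iota:N\to M$ which fixes $V$ and restricts to a local isometry $N-V\to M-V$. Each $y\in N-V$ lies in one of the disks $D$ used above. This disk is immersed in $M-V$, and it contains the segment from $y$ to the vertical projection of $\kappa(y)$. Therefore
$$d(\iota(y),\kappa(y))\le r(y)\le d(\iota(y),V).$$
If $\iota(y)$ stays in a compact set, then $\kappa(y)$ stays in a bounded set, which is relatively compact in $M$. As $\kappa$ is proper, so is $\iota$. Thus $\iota:N-V\to M-V$ is a finite covering.

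We compute its degree at a vertex $v$. The pieces $T^\sharp$ have zero angles. So the total angle of $N$ at $v$ is $\sum(\pi-\alpha-\alpha')$, summed over the ends of edges at $v$. Regrouping this sum by triangles gives $\Theta_v$. Hence the degree is one, $\iota$ is an isometry, and (c) follows.
\end{proof}

\begin{proposition}\label{area}
Let $M$ be complete, let $v$ be a vertex, and let $A(s)$ be the area of the flat ball of radius $s$ about $v$. Then the ball of radius $s$ about $v$ in the roof metric is relatively compact and has roof area at most $4A(2s)$.
\end{proposition}

\begin{proof}
Let $x=\kappa(y)\in S$ lie in the roof ball. By (\ref{roof}), $d(x,v)<s$ and $h(x)<s$. The first inequality gives relative compactness. By Proposition \ref{kappa}(c), $d(y,v)\le h(x)+d(x,v)<2s$. So the roof ball is covered by the image of the flat ball of radius $2s$. By parts (b) and (c) of the same proposition, $\kappa$ is $2$-Lipschitz from the flat metric to $ds_R=h\,ds_S$.
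\end{proof}

\section{The type of a dome and the proofs of Theorems \ref{growth} and \ref{agree}}

\subsection{Counting unit balls}

Let $\Sigma$ be a dome with $\infty\in Y$, and let $\mathcal N\subset\Sigma$ be a maximal set of points at mutual distances at least $1$. The unit balls centered at points of $\mathcal N$ cover $\Sigma$. The functions $\log t(x)$ and $\log|x|$ are $1$-Lipschitz on $\Sigma$.

\begin{lemma}\label{count}
There is an absolute constant $C$ such that
$\sum_{x\in\mathcal N,\,|x|\le s}t(x)^2\le Cs^2$ for all $s>0$.
\end{lemma}

\begin{proof}
For each such $x$ choose $y$ with $\Pi(y)=x$. By (\ref{compare}), $t(x)/2\le\delta(y)\le2t(x)$. On the disk of radius $\delta(y)/10$ about $y$ we have $1/\rho\le 20/(9\delta(y))$. By (\ref{thurston}), $\Pi$ maps this disk to within distance $2/9$ of $x$. Hence the disks belonging to different points of $\mathcal N$ are disjoint. They have radii at least $t(x)/20$, and by (\ref{compare}) they lie in $\{|z|\le4s\}$. Comparing areas proves the lemma.
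\end{proof}

\subsection{The conformal types of $\hat S$ and $M$}

\begin{proposition}\label{type}
Let $M$ be a polyhedral plane with $S$ complete.

(a) $\hat S$ is conformal to $\C$ if $M$ is discretely parabolic, and to $\D$ if $M$ is discretely hyperbolic.

(b) The same holds for the Riemann surface $M$, provided $M$ is complete and
\begin{equation}\label{Lambda}
\sup_{x\in S}\int_{\kappa^{-1}(B_S(x,1))}r^{-2}\,dA<\infty .
\end{equation}
\end{proposition}

\begin{proof}
In (a), let $X=\hat S$ and let $\kappa$ be the identity. In (b), let $X=M$. Suppose a function $f$ on $S$ has pointwise hyperbolic Lipschitz constant at most $\sigma(x)$. Then
\begin{equation}\label{energy}
E(f\circ\kappa)\le C\sum_{x\in\mathcal N}\ \sup_{B_S(x,1)}\sigma^2 .
\end{equation}
In (a) this holds because unit balls in a hyperbolic surface have bounded area. In (b) it follows from (\ref{Lambda}) and Proposition \ref{kappa}(b).

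Suppose $Y=W\cup\{\infty\}$. Then $|x|$ is a proper function on $\hat S$. Let $f_k$ equal $1$ for $|x|\le e^k$, equal $0$ for $|x|\ge e^{k+1}$, and be affine in $\log|x|$ in between. We can take $\sigma=e^{-k}t$ on $\{|x|\le e^{k+1}\}$ and $\sigma=0$ elsewhere. By (\ref{energy}) and Lemma \ref{count}, $E(f_k\circ\kappa)\le C$. Since $\kappa$ is proper, (\ref{series}) applies for large $k$ and shows that $X$ is conformal to $\C$.

Suppose $Y=W\cup(\hat\C-\D)$. Then $|x|\le1$ on $\Sigma$. The dome is the graph over $\D-W$ of the upper envelope of the hemispheres over disks in $\Omega$. So the vertical projection $P:\hat S\to\D$ is a homeomorphism, and $|dP|\le t\,ds_S$. Choose a small closed disk in $\D$, with center $z_0$, whose preimage $\Delta$ lies in the interior of one ideal triangle of $S$. Outside $\Delta$, the circle-valued function $\theta=\arg(P-z_0)/2\pi$ satisfies $|d\theta|\le Ct\,ds_S$. By (\ref{energy}) and Lemma \ref{count}, $\theta\circ\kappa$ has finite energy. By Proposition \ref{kappa}(a), $\kappa^{-1}(\Delta)$ is a closed Jordan domain, and $\theta\circ\kappa$ has degree $\pm1$ on its boundary. Lemma \ref{tests}(b) shows that $X$ is conformal to $\D$.
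\end{proof}

Since domes are complete, Theorem \ref{LW} and Proposition \ref{type}(a) prove that (a) and (b) of Theorem \ref{main} are equivalent.

\subsection{Proof of Theorem \ref{growth}}

The hypothesis does not depend on the center, which we take to be a vertex $v$. It implies $\sum_k4^k/A(2^{k+2})=\infty$. Let $f_k$ be the function of the roof distance to $v$ which decreases linearly from $1$ at distance $2^k$ to $0$ at distance $2^{k+1}$, and is constant elsewhere. By Proposition \ref{area}, $f_k$ has compact support, and its energy on $\hat S$ is at most $4^{1-k}A(2^{k+2})$. By (\ref{series}), $\hat S$ is conformal to $\C$. The surface $S$ is complete by Lemma \ref{complete}, so $M$ is discretely parabolic. \qed

\medskip
In particular, (c) implies (a) in Theorem \ref{main}.

\subsection{Proofs of Corollary \ref{huber} and Theorem \ref{agree}}

We recall a standard estimate with its proof.

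\begin{lemma}\label{ball}
Let $M$ be complete and $z\in M-V$. If the total negative curvature in the ball of radius $s$ about $z$ is at most $K$, then this ball has area at most $(\pi+K/2)s^2$.
\end{lemma}

\begin{proof}
Join $z$ to a point of the ball by a shortest path. Its last straight piece starts at $z$ or at a vertex $v$. In the second case, we may assume that the path begins with one fixed shortest path from $z$ to $v$. The last piece makes angles at least $\pi$ with this fixed path on both sides. So its direction lies in an interval of length $\Theta_v-2\pi$. Thus the ball is covered by isometric images of parts of sectors of radius $s$, of total angle at most $2\pi+K$.
\end{proof}

Corollary \ref{huber} follows from Lemma \ref{ball} and Theorem \ref{growth}.

To prove Theorem \ref{agree}, we verify (\ref{Lambda}). Let $x\in S$ lie in the triangle $T$, and put $h_0=h(x)\le R_T$. By (\ref{roof}), each $x'\in B_S(x,1)$ satisfies $h_0/e\le h(x')\le eh_0$ and $d(x,x')\le(e-1)h_0$. If $\kappa(y)=x'$, Proposition \ref{kappa}(c) gives
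$$r(y)\ge\frac{h_0}{2e},\qquad d(y,x)\le(2e-1)h_0<5h_0 .$$
By Lemma \ref{ball}, the integral in (\ref{Lambda}) is at most $100e^2(\pi+K/2)$. Now apply Proposition \ref{type}(b). \qed

\section{Polyhedral metrics associated with horocycles}

Let $S$ be a complete oriented hyperbolic surface with a non-empty set $V$ of cusps. A \emph{weight} at $v\in V$ is a function $\beta_v$ on $S$ of the form $ae^{\tau}$. Here $a>0$, and $\tau$ is the signed distance to a small horocycle around $v$, taken negative inside the cusp.

\begin{proposition}\label{EP}
Suppose a weight $\beta_v$ is given at each $v\in V$, and put $g=\inf_v\beta_v$. Assume that

(i) for each compact set $Z\subset S\cup V$ and each $\lambda>0$, only finitely many $\beta_v$ take a value at most $\lambda$ on $Z\cap S$;

(ii) $g$ is bounded.

\noindent Then there is a polyhedral metric on $S\cup V$, with vertex set $V$ and associated hyperbolic surface $S$, whose height function satisfies $h\le g\le2h$.
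\end{proposition}

\begin{proof}
Identify the universal cover of $S$ with the hyperboloid $\H^2\subset\R^{2,1}$. For each lift $p$ of a cusp, the weight determines a future null vector $\nu_p$ and a function $\beta_p(x)=-\langle x,\nu_p\rangle$. Then $g=\inf_p\beta_p$. By (i), and because the lifts of a small cusp neighborhood are disjoint, each family of horodisks $\{\beta_p\le\lambda\}$ is locally finite.

\emph{Step 1: the Voronoi cells.} The cells $U_p=\{\beta_p=g\}$ form a locally finite tessellation by convex polygons. Again by (i) and the disjointness of the lifts, the functions $\beta_q$ with $q\ne p$ have a common positive lower bound on a small horodisk at $p$. So $U_p$ contains a horodisk at $p$. By (ii), it is contained in another one. Hence $U_p$ has compact sides, and there are finitely many of them modulo the stabilizer of $p$.

At a vertex $o$ of this tessellation, the points $p_1,\dots,p_m$ with $\beta_{p_i}(o)=g(o)$ span an ideal polygon $P_o$. We write $\nu_i$ and $\beta_i$ for $\nu_{p_i}$ and $\beta_{p_i}$. The sides of $P_o$ correspond to the Voronoi edges at $o$. If such an edge joins $o$ to $o'$, then $P_o$ and $P_{o'}$ share the corresponding side.

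\emph{Step 2: Euclidean coordinates.} Put $R=g(o)/2$ and write $\nu_i=2R(o+e_i)$, with $e_i$ a unit tangent vector at $o$. Write points of $\H^2$ as $x=(o+k)/\sqrt{1-|k|^2}$, with $k$ tangent at $o$. Set
$$z=Rk,\qquad h=R\sqrt{1-|k|^2}=-R/\langle x,o\rangle .$$
The map $x\mapsto(z,h)$ is an isometry from $P_o$ onto the part of the hemisphere of radius $R$ above the Euclidean polygon with vertices $z_i=Re_i$. Direct computation gives
\begin{equation}\label{beta}
|z_i-z_j|^2=-\tfrac12\langle\nu_i,\nu_j\rangle,\qquad
\beta_i(x)=\frac{|z-z_i|^2+h^2}{h}.
\end{equation}
For any $p$ we have $\beta_p(o)\ge2R$, and so
$$\beta_p(x)\ge\frac{2R(1-|k|)}{\sqrt{1-|k|^2}}\ge h .$$
If $x\in P_o$, then $\min_i|z-z_i|\le h$ by (\ref{bary}). Therefore
\begin{equation}\label{hg}
h\le g\le\min_i\beta_i\le2h\quad\text{on }P_o .
\end{equation}

\emph{Step 3: the polygons tile $\H^2$.} A point of $P_o$ has the form $x=\sum a_i\nu_i$ with $a_i\ge0$. For any Voronoi vertex $o'$,
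$$-\langle x,o'\rangle/g(o')\ge\sum a_i=-\langle x,o\rangle/g(o).$$
If $P_o$ and $P_{o'}$ have a common interior point, these two linear functions agree on an open set, so $o=o'$. Thus the polygons have disjoint interiors. Each side belongs to two of them, so their union is open.

By (\ref{hg}), a polygon containing $x$ has a vertex $p$ with $\beta_p(x)\le2\sup g$. For $x$ in a compact set there are finitely many such $p$. The polygons with vertex $p$ form finitely many orbits under the parabolic stabilizer of $p$, so only finitely many of them meet that compact set. Hence the family of polygons is locally finite. Its union is closed as well as open, and so it is $\H^2$.

\emph{Step 4: the Delaunay condition.} The deck group permutes the polygons freely, so we can divide them into triangles equivariantly. By (\ref{beta}), the Euclidean length of a side, and the position $z$ of a point on it, are the same when computed in either adjacent polygon. So the Euclidean triangles glue up to a surface with associated hyperbolic surface $S$ and height function $h$. By Step 1, each vertex has finite degree. The angles opposite a diagonal add up to $\pi$.

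Finally, consider a side $p_ip_j$ shared by $P_o$ and $P_{o'}$, with opposite angles $\alpha$ and $\alpha'$. The geodesic $\{\beta_i=\beta_j\}$ is perpendicular to this side and contains $o$ and $o'$. Let $u$ be the signed distance to the side along this geodesic, positive toward $P_o$. For a third vertex $p_l$ of $P_o$, the ratio $\beta_l/\beta_i$ along the geodesic has the form $a-b\tanh u$ with $b>0$. It equals $1$ at $o$ and is at least $1$ at $o'$. Hence $u(o')\le u(o)$. In the coordinates of Step 2, $\cos\alpha=\tanh u(o)$ and $\cos\alpha'=-\tanh u(o')$. Thus $\cos\alpha+\cos\alpha'\ge0$, that is, $\alpha+\alpha'\le\pi$.
\end{proof}

\section{Finishing the proof of Theorem \ref{main}}

It remains to show that (a) implies (c). Let $S=\Sigma=\partial C(W\cup\{\infty\})$. After a similarity we may assume that $0\in W$ and $\min\{|w|:w\in W-\{0\}\}=1$. Write $\|x\|=\max(|x|,1)$.

\subsection{The choice of weights}

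We first construct a sawtooth function $F:[1,\infty)\to(0,1]$. Put $a_1=1$ and $F(a_1)=1/2$. Suppose $F$ has been defined up to $a_k$, with $F(a_k)\le1/(2k)$. Continue $F(u)$ as a constant multiple of $u$ until it reaches the value $1/k$, and then as a constant multiple of $1/u$. Stop at a point $a_{k+1}\ge2a_k$ which is the modulus of some $w\in W$ and satisfies $F(a_{k+1})\le1/(2k+2)$. Such a point exists because $W$ is unbounded.

On $[a_k,a_{k+1}]$, the integral of $F\,du/u$ is at least $1/(2k)$ and that of $F^2du/u$ is at most $1/k^2$. Hence
\begin{equation}\label{Fint}
\int_1^\infty F\,\frac{du}{u}=\infty,\qquad\int_1^\infty F^2\,\frac{du}{u}<\infty .
\end{equation}
The function $F(u)/u$ is non-increasing. The function $uF(u)$ is non-decreasing and tends to infinity. If $1\le a<b$ are consecutive values of $|w|$, $w\in W$, then $F$ has no local minimum in $(a,b)$, so
\begin{equation}\label{tent}
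F(u)=\min\big(F(a)u/a,\ F(b)b/u\big)\quad\text{for }a\le u\le b .
\end{equation}

For $w\in W$, the function $\log(|x-w|^2/t(x))$ is a Busemann function on $\H^3$. If we send $w$ to infinity, the high part of $\Sigma$ becomes a vertical cylinder, because $w$ is isolated. So the low level curves of this function on $\Sigma$ are horocycles. Let $b_w$ be the weight at $w$ which equals $|x-w|^2/t(x)$ near the cusp. Since Busemann functions are $1$-Lipschitz, $b_w(x)\ge|x-w|^2/t(x)$ on all of $S$. Define
$$\beta_w=\frac{F(\|w\|)}{\|w\|}\,b_w,\qquad g=\inf_w\beta_w .$$

\subsection{Estimate I: a lower bound for $g$}

\begin{lemma}\label{lower}
The weights $\beta_w$ satisfy condition (i) of Proposition \ref{EP}, and
$$g(x)\ge\frac{F(\|x\|)\,t(x)}{4\|x\|}\quad\text{for all }x\in S.$$
\end{lemma}

\begin{proof}
Put $u=\|x\|$, $v=\|w\|$ and $t=t(x)\le u$. If $1/2\le u/v\le2$, then $|x-w|\ge t$ gives $\beta_w(x)\ge F(v)t/v\ge F(u)t/(4u)$. Otherwise $|x-w|\ge\max(u,v)/2$. The monotonicity properties of $F$ then give
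$$\beta_w(x)\ge\frac{F(v)\max(u,v)^2}{4vt}\ge\frac{uF(u)}{4t}\ge\frac{F(u)t}{4u}.$$
For $v>2u$, the first of these bounds is at least $vF(v)/(4u)$. This tends to infinity with $v$, uniformly for bounded $u$, which proves (i).
\end{proof}

\subsection{Estimate II: an upper bound for $g$}

\begin{lemma}\label{diameter}
Let $D\subset\Omega$ be a disk of diameter $L$ with $w\in W\cap\partial D$. Suppose $y\in D$ lies on the diameter ending at $w$, and put $a=|y-w|$. Then $b_w(\Pi(y))\le9aL/(L-a)$.
\end{lemma}

\begin{proof}
At distance $u$ from $w$ on this diameter, the Poincar\'e density of $D$ is $L/(u(L-u))$. Let $y'$ be the point of the diameter at a small distance $a'$ from $w$. Then $a'(L-a')/L\le\rho(y')\le a'$. By (\ref{compare}), $|\Pi(y')-w|\le3a'$ and $t(\Pi(y'))\ge\rho(y')$. So for small $a'$ the point $\Pi(y')$ lies deep in the cusp, and
$$b_w(\Pi(y'))\le\frac{9a'L}{L-a'}.$$
By (\ref{thurston}), the distance from $\Pi(y)$ to $\Pi(y')$ is at most $\log\frac{a(L-a')}{a'(L-a)}$. Since $\log b_w$ is $1$-Lipschitz, the lemma follows.
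\end{proof}

Taking $D$ centered at $y$, we obtain
\begin{equation}\label{nearest}
b_w(\Pi(y))\le18\,\delta(y)\quad\text{if $w$ is a point of $W$ nearest to $y$.}
\end{equation}

\begin{lemma}\label{upper}
There is a constant $C$ such that $g(\Pi(y))\le C\,F(\|y\|)\,\delta(y)/\|y\|$ for all $y\in\Omega$.
\end{lemma}

\begin{proof}
If $|y|\le4$, this follows from (\ref{nearest}). So let $|y|>4$.

Suppose first that the annulus $\{|y|/2\le|z|\le2|y|\}$ contains a point of $W$. Join $y$ to this point by a path of length at most $5|y|$ in the annulus. Let $y'$ be the first point of the path with $\delta(y')\le|y|/4$; possibly $y'=y$. Then $\delta(y')\le\delta(y)$. By (\ref{thurston}) and (\ref{compare}), the distance from $\Pi(y)$ to $\Pi(y')$ is at most $40$. A point $w\in W$ nearest to $y'$ satisfies $|y|/4\le|w|\le9|y|/4$. So $F(\|w\|)/\|w\|\le CF(|y|)/|y|$, and (\ref{nearest}) gives $b_w(\Pi(y))\le C\delta(y)$. This proves the lemma in the first case.

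Otherwise there are consecutive values $a=|w_1|\ge1$ and $b=|w_2|$ of the modulus on $W$ with $2a<|y|<b/2$. On the circle $\{|z|=|y|\}$ we have $\delta\ge|y|/2$. So the image of this circle under $\Pi$ has diameter at most $4\pi$. For $i=1,2$, move $y$ along the circle to the ray from $0$ through $w_i$. The disk whose diameter is the part of this ray between radii $a$ and $b$ lies in $\Omega$ and has $w_i$ on its boundary. Lemma \ref{diameter} gives
$$b_{w_1}(\Pi(y))\le C|y|,\qquad b_{w_2}(\Pi(y))\le Cb^2/|y| .$$
By (\ref{tent}),
$$g(\Pi(y))\le C\min\big(F(a)|y|/a,\ F(b)b/|y|\big)=CF(|y|).$$
Since $\delta(y)\ge|y|/2$, this is the required bound.
\end{proof}

\subsection{Completeness and finiteness of area}

As $0\in W$, we have $\delta(y)\le|y|$. The map $\Pi$ is onto, so Lemma \ref{upper} shows that $g$ is bounded. Proposition \ref{EP} now gives a polyhedral surface $M'$, discrete conformal to $M$, whose height function satisfies $h\le g\le2h$.

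The area of $M'$ is at most its roof area $\int_Sh^2\,dA_S$. By (\ref{thurston}), (\ref{compare}), Lemma \ref{upper} and (\ref{Fint}),
$$\int_Sh^2\,dA_S\le\int_\Omega\frac{g(\Pi(y))^2}{\rho(y)^2}\,dA
\le C\int_\C\frac{F(\|y\|)^2}{\|y\|^2}\,dA<\infty .$$

Put $u=\|x\|$. Since $|du|\le t\,ds_S$, Lemma \ref{lower} gives
$$ds_R=h\,ds_S\ge\frac{F(u)}{8u}\,|du| .$$
Along a divergent path in $\hat S$ the function $u$ is unbounded, so by (\ref{Fint}) the path has infinite roof length. As $h$ is bounded, $M'$ is complete by Lemma \ref{complete}(b). This finishes the proof of Theorem \ref{main}. \qed

\section{Two examples and the proof of Theorem \ref{examples}}

\subsection{The tiles}

For $0<\epsilon\le1$, let $Q_\epsilon$ be the isosceles trapezoid with bases of lengths $\epsilon$ and $1$ and legs of length $1$. Thus $Q_1$ is a square. The trapezoid is inscribed in a circle of radius at most $1/\sqrt2$ and contains its circumcenter. Cut it by a diagonal. Then the angles opposite its sides are acute, and those opposite the diagonal add up to $\pi$. So a surface tiled by such trapezoids and unit equilateral triangles satisfies the Delaunay condition. We write $Q_\epsilon^*$ for the ideal quadrilateral over $Q_\epsilon$.

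\begin{lemma}\label{tile}
(a) There is a Lipschitz function $\phi$ on $Q_\epsilon$ which equals $0$ and $1$ on the two legs, is affine on each base, and has flat energy at most $C\log(2/\epsilon)$.

(b) There is a function $\psi$ on $Q_\epsilon^*$ which equals $0$ and $1$ on the two bases and has hyperbolic energy at most $C\sqrt\epsilon$. It is invariant under the reflection exchanging the legs, and on each leg it is a Lipschitz function of the flat arc length.
\end{lemma}

\begin{proof}
(a) Write $Q_\epsilon=\{0\le y\le H,\ |x|\le w(y)/2\}$, where $w$ is affine with $w(0)=\epsilon$ and $w(H)=1$, and $\sqrt3/2\le H\le1$. Take $\phi=1/2+x/w(y)$. Then $|\nabla\phi|\le C/w$, so the energy is at most $C\int_0^Hdy/w\le C\log(2/\epsilon)$.

(b) Place $Q_\epsilon^*$ in the upper half-plane with vertices $\pm1,\pm e^{\ell}$, so that the legs join $-1$ to $1$ and $-e^\ell$ to $e^\ell$. Invariance of the cross ratio gives $\sinh^2(\ell/2)=\epsilon$. Let $s$ be the signed distance to the imaginary axis. Each base is at distance $s_0$ from this axis, where $\sinh s_0=1/\sinh(\ell/2)\ge1$. In particular $s_0>1/2$. Let $\psi$ be $s+1/2$ truncated to $[0,1]$. Its energy is the area of $Q_\epsilon^*\cap\{|s|\le1/2\}$, which is $2\ell\sinh(1/2)\le C\sqrt\epsilon$. The other properties are clear from the definition.
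\end{proof}

Both examples start with four unit equilateral triangles around a vertex, and are built by attaching annuli along boundary polygons with unit edges. A \emph{doubling ring} consists of $n$ unit squares alternating with $n$ unit equilateral triangles. It has $n$ inner edges and $2n$ outer edges. Each example contains one doubling ring for each $n=4,8,16,\dots$. The widths of these rings are bounded below, so the examples are complete. At most five tiles will meet at any vertex, and each tile has angles at most $2\pi/3$. This gives the bounds in Theorem \ref{examples}.

Call a map from a polygon with $n$ edges to $\R/\mathbb Z$ \emph{standard} if it increases affinely by $1/n$ along each edge. A standard map on the inner boundary of a doubling ring extends to a piecewise affine map which is $C/n$-Lipschitz and standard on the outer boundary. This extension has energy at most $C/n$ on $M$. The same bound holds on $\hat S$, by (\ref{roof}) and because the roof area of a tile is at most $\pi$. These energies are summable over all the doubling rings.

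\subsection{The surface $M_1$}

Before the doubling ring with $n$ inner edges, insert two rings. Each consists of $n$ copies of $Q_\epsilon$ glued along their legs, with $\epsilon=n^{-2}$. The two rings are glued to each other along the short bases.

On the $j$-th tile of both rings put $\theta=(j+\phi)/n$. This map is standard on the boundary polygons and has flat energy at most $Cn^{-1}\log n$. Together with the maps on the doubling rings, it gives a map $\theta$ of degree one and finite energy outside the initial disk. By Lemma \ref{tests}(b), $M_1$ is conformal to $\D$.

On the other hand, the functions $\psi$ on the tiles of one inserted ring fit together. They form a function which equals $0$ on one boundary and $1$ on the other, with energy at most $Cn\sqrt\epsilon=C$ on $\hat S$. There are infinitely many such rings. By (\ref{series}), $\hat S$ is conformal to $\C$, and by Theorem \ref{main}, $M_1$ is discretely parabolic.

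\subsection{The surface $M_2$}

A \emph{column} is a row of $L$ copies of $Q_\epsilon$ glued along their legs, with all short bases on the same side. For even $n$, glue $n$ columns cyclically, each being the mirror image of the previous one across the common bases. The result is an annulus $B(\epsilon,n)$ whose two boundary polygons consist of $n$ legs each. We take $L=\lceil n\log(2/\epsilon)\rceil$.

Let $\epsilon_k=4^{-k}$, and let $n_1<n_2<\cdots$ be powers of two, at least $4$, to be chosen below. Before the doubling ring with $n_k$ inner edges, insert $B(\epsilon_k,n_k)$ with a ring of $n_k$ unit squares on each side. We drop the index $k$ in the next two paragraphs.

On the $i$-th tile of every column put $f=(i+\phi)/L$, for $0\le i<L$. This function goes from $0$ to $1$ across $B(\epsilon,n)$. Its flat energy is at most $Cn\log(2/\epsilon)/L\le C$. By (\ref{series}), $M_2$ is conformal to $\C$.

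On the $j$-th column put $\theta=(j+\psi)/n$ or $\theta=(j+1-\psi)/n$, whichever increases from the previous column toward the next. This is a continuous map of degree one from $B(\epsilon,n)$ to $\R/\mathbb Z$. Its energy on $\hat S$ is at most
$$CL\sqrt\epsilon/n\le C\sqrt\epsilon\,\log(2/\epsilon).$$
On the boundary polygons, $\theta$ agrees with a standard map at the vertices and is $C_\epsilon/n$-Lipschitz, where $C_\epsilon\ge1$ depends only on $\epsilon$. Across each adjacent ring of squares, interpolate linearly between $\theta$ and this standard map. The interpolation has energy at most $CC_\epsilon^2/n$ on $\hat S$.

Choose $n_k\ge2^kC_{\epsilon_k}^2$. Then all these energies are summable over $k$. Together with the maps on the doubling rings, we get a map of degree one and finite energy on $\hat S$ outside the initial disk. By Lemma \ref{tests}(b), $\hat S$ is conformal to $\D$. By Proposition \ref{type}(a), $M_2$ is discretely hyperbolic. This proves Theorem \ref{examples}. \qed

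\medskip
By Theorem \ref{main}, $M_1$ is discrete conformal to a complete surface of finite area, and such a surface is conformal to $\C$. So the classical type is not an invariant of discrete conformality, even among complete surfaces.

\section{Application to equilateral surfaces}

An equilateral surface with unbounded degrees does not satisfy the hypothesis of Theorem \ref{agree}. Theorem \ref{main} shows that the conclusion still holds for it.

\begin{corollary}
For a polyhedral plane made of unit equilateral triangles, the discrete and classical types agree. In particular, the uniform infinite planar triangulation is almost surely discretely parabolic.
\end{corollary}

\begin{proof}
Such a surface is complete. The conformal map from an equilateral triangle to the ideal triangle over it which fixes the vertices commutes with all symmetries of the triangle. Hence these maps agree along the edges and define a conformal map from $M$ onto $\hat S$. The first statement follows from Proposition \ref{type}(a). The second follows from the theorem of Gill and Rohde \cite{gill} that the equilateral surface of the uniform infinite planar triangulation is almost surely conformal to $\C$.
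\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} L. Ahlfors, \emph{Sur le type d'une surface de Riemann}, C. R. Acad. Sci. Paris 201 (1935), 30--32.

\bibitem{bps} A. Bobenko, U. Pinkall and B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem{bc} M. Bridgeman and R. Canary, \emph{The Thurston metric on hyperbolic domains and boundaries of convex hulls}, Geom. Funct. Anal. 20 (2010), 1317--1353.

\bibitem{bf} B. Brown Flinn, \emph{Hyperbolic convexity and level sets of analytic functions}, Indiana Univ. Math. J. 32 (1983), 831--841.

\bibitem{bbi} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{dly} R. Du, C. Li and H. Yu, \emph{Infinite Delaunay triangulations on prescribed planar domains}, arXiv:2612.40666.

\bibitem{em} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987), 113--253.

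\bibitem{ep} D. Epstein and R. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{gill} J. Gill and S. Rohde, \emph{On the Riemann surface type of random planar maps}, Rev. Mat. Iberoam. 29 (2013), 1071--1090.

\bibitem{gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{glsw} X. Gu, F. Luo, J. Sun and T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018), 223--256.

\bibitem{hs} Z.-X. He and O. Schramm, \emph{Hyperbolic and parabolic packings}, Discrete Comput. Geom. 14 (1995), 123--149.

\bibitem{hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

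\bibitem{kp} R. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.

\bibitem{luo} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun. Contemp. Math. 6 (2004), 765--780.

\bibitem{llrz} F. Luo, Y. Luo, Z. Rao and X. Zhao, \emph{Discrete uniformization of polyhedral surfaces}, arXiv:2608.22491.

\bibitem{lw} F. Luo and T. Wu, \emph{The Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space}, arXiv:1910.08001.

\end{thebibliography}

\end{document}
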